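# Simple dual braids are Mikado braids: a proof by doubling and deleting letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, case-free proof that every simple element of the dual braid monoid of a finite Coxeter group is a Mikado braid. In type $D_n$ this is the theorem of Baumeister and Gobet. If $\beta$ is a simple dual braid, then $\beta\Delta$ is obtained from a fixed word for the half twist $\Delta$ by doubling some letters, and $\beta^{-1}\Delta$ is obtained by deleting some letters. Both are therefore positive, which implies that $\beta$ is a Mikado braid.

## 1. Introduction

### The statement

Let $(W,S)$ be a finite Coxeter system of rank $n$, with longest element $w_0$ and set of reflections $T$. Put $N=|T|$. Let $A$ be the Artin group, with generators $\mathbf s$ for $s\in S$ and projection $\pi:A\to W$. Write $\mathbf w\in A$ for the lift of any reduced word for $w\in W$, and put $\Delta=\mathbf w_0$. A **Mikado braid** is an element $\mathbf u^{-1}\mathbf v$ with $u,v\in W$.

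Let $\ell_T$ be the word length with respect to $T$. Write $x\le_T y$ if $\ell_T(x)+\ell_T(x^{-1}y)=\ell_T(y)$. Fix a standard Coxeter element $c$, that is, a product of all the elements of $S$ in some order. The **dual braid monoid** has generators $t_c$ for $t\in T$, called *dual atoms*, and relations

$$
t_c\,t'_c=(tt't)_c\,t_c\qquad\text{whenever } tt'\le_T c. \tag{1}
$$

By Bessis [Be] (see also [DG, Prop. 3.11]), it is identified with a submonoid of $A$, in such a way that $s_c=\mathbf s$ for $s\in S$ and $\pi(t_c)=t$ for $t\in T$. Its simple elements, the **simple dual braids**, form the set $\mathrm{Div}(c)=\{x_c : x\le_T c\}$, where

$$
x_c=(t_1)_c\cdots(t_k)_c\qquad\text{for any $T$-reduced expression } x=t_1\cdots t_k. \tag{2}
$$

These facts are needed to state the theorem. We use nothing else about the dual braid monoid.

**Theorem.** *Let $(W,S)$ be any finite Coxeter system and $c$ any standard Coxeter element.*

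**(a)** *There is a word $\Delta=\mathbf r_1\cdots\mathbf r_N$, with $r_i\in S$, with the following property. For every $x\le_T c$, the braid $x_c\Delta$ is obtained from this word by doubling $\ell_T(x)$ letters, and $x_c^{-1}\Delta$ is obtained from it by deleting $\ell_T(x)$ letters.*

**(b)** *Every element of $\mathrm{Div}(c)$ is a Mikado braid.*

Part (b) in type $D_n$ is the main theorem of [BG].

### Previous proofs

- Digne and Gobet [DG] proved (b) in all irreducible types except $D_n$, where they conjectured it. They used braid diagrams in types $A$ and $B$, and a computer in the exceptional types.
- Baumeister and Gobet [BG] proved type $D_n$. They embedded the Artin group in a quotient of the Artin group of type $B_n$, and used diagrams for noncrossing partitions together with the topological description of Mikado braids of type $B_n$.
- Licata and Queffelec [LQ] independently proved types $A$, $D$, $E$, using an action on a homotopy category of modules over the zigzag algebra.
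- Gobet [Go] expressed $x_c$ as a Mikado braid by means of Reading's $c$-sortable elements. One lemma in his proof is checked case by case.
- Defant and Williams [DW, Thm. 3.6] recently gave a case-free proof of such a formula: $x_c=\mathbf w\,\mathbf z^{-1}$, where $w$ is the $c$-sortable element corresponding to $x$ and $z=x^{-1}w$. This is the simplest earlier proof known to me. It uses the theory of sortable elements, including Reading's bijection with noncrossing partitions, and the pop-stack operator.

### What is new

The new contribution is part (a), and the proof of (b) that it gives. The key point is to compute $x_c$ twice, once from an increasing and once from a decreasing factorization of $x$ into reflections. Both factorizations exist for a trivial reason.

The proof uses no sortable elements, no lattice property or combinatorial model of noncrossing partitions, no induction on the rank, no topology and no categorification. Apart from the definitions above, it needs only the classical facts listed in Section 2. It does not recover the finer formulas of [Go] and [DW] in terms of sortable elements.

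The three lemmas below are essentially known and are credited where they appear. Each is proved in full.

## 2. Classical facts

We use the following standard facts about $W$ (see [Bo] and [Ca]).

**(W1)** A standard Coxeter element has length $n$ with respect to both $S$ and $T$. Each of its $S$-reduced words contains every element of $S$ once.

**(W2)** The length of $w_0$ is $N$. If $r_1\cdots r_N$ is a reduced word for $w_0$, then the elements $r_1\cdots r_{i-1}r_ir_{i-1}\cdots r_1$, for $1\le i\le N$, list $T$ without repetition.

Let $A^+$ be the submonoid of $A$ generated by the elements $\mathbf s$. Write $a\preceq b$ if $a^{-1}b\in A^+$. This partial order is invariant under left multiplication. All positive words for a given element have the same length, because the braid relations are homogeneous.

A **Coxeter braid** is a product of all the generators $\mathbf s$, each taken once, in some order. The next three facts go back to Brieskorn–Saito [BS] and Deligne [De].

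**(A1)** Any two elements $a,b\in A$ have a greatest lower bound $a\wedge b$ for $\preceq$.

**(A2)** We have $\{a\in A: 1\preceq a\preceq\Delta\}=\{\mathbf w:w\in W\}$ and $\Delta^{-1}A^+\Delta=A^+$.

**(A3)** If $d$ is a Coxeter braid, then $\Delta\preceq d^k$ for all large $k$.

Fact (A3) is a weak form of the identity $d^h=\Delta^2$, which holds in each irreducible factor, with $h$ the Coxeter number of that factor.

## 3. The proof

The first lemma is the usual Garside-theoretic description of Mikado braids; compare [DG, Prop. 4.3].

**Lemma 1.** *If $\beta\in A$ and both $\beta\Delta$ and $\beta^{-1}\Delta$ lie in $A^+$, then $\beta$ is a Mikado braid.*

*Proof.* Put $m=1\wedge\beta$. By (A2), right multiplication by $\Delta$ is an automorphism of the order $\preceq$, so $m\Delta=\Delta\wedge\beta\Delta$.

The hypotheses say that $1\preceq\beta\Delta$ and $\beta\preceq\Delta$. Also $1\preceq\Delta$ and $\beta\preceq\beta\Delta$. Hence both $1$ and $\beta$ lie between $m$ and $m\Delta$. By (A2), $m^{-1}=\mathbf u$ and $m^{-1}\beta=\mathbf v$ for some $u,v\in W$. Thus $\beta=\mathbf u^{-1}\mathbf v$. ∎

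The second lemma is the easy step in the shellability theorem of Athanasiadis, Brady and Watt [ABW].

**Lemma 2.** *Fix any total order on $T$. Every $x\in W$ has a strictly increasing $T$-reduced expression, and also a strictly decreasing one.*

*Proof.* Take the lexicographically first $T$-reduced expression of $x$. Consecutive factors $t,t'$ are distinct, since the expression is reduced. If $t>t'$, replacing $(t,t')$ by $(t',t'tt')$ gives an earlier $T$-reduced expression, a contradiction. So the expression is strictly increasing. For a decreasing expression, apply this to the opposite order. ∎

The third lemma supplies the word in part (a). Such words for $w_0$ are known as $c$-admissible sequences [Sp], and the formula for the atoms is a variant of [DG, Prop. 3.13].

**Lemma 3.** *There is a word $\Delta=\mathbf r_1\cdots\mathbf r_N$, with $r_i\in S$, such that the elements*

$$
a_i=(\mathbf r_1\cdots\mathbf r_{i-1})\,\mathbf r_i\,(\mathbf r_1\cdots\mathbf r_{i-1})^{-1}\qquad(1\le i\le N)
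$$

*list the dual atoms without repetition.*

*Proof.* Call $g\in A$ *adapted* if $g^{-1}\mathbf c\,g$ is a Coxeter braid and $g\mathbf sg^{-1}$ is a dual atom for every $s\in S$. The identity is adapted. Suppose that $g$ is adapted, $1\preceq g\preceq\Delta$ and $g\ne\Delta$. We find $r\in S$ such that $g\mathbf r\preceq\Delta$ and $g\mathbf r$ is adapted.

*Choice of $r$.* Put $d=g^{-1}\mathbf c\,g$ and $p=g^{-1}\Delta\in A^+\setminus\{1\}$. By (A2), the elements $p^{-1}\Delta=\Delta^{-1}g\Delta$ and $p^{-1}dp=\Delta^{-1}\mathbf c\,\Delta$ lie in $A^+$. So $p\preceq\Delta$ and $p\preceq dp$. The second inequality gives

$$
p\wedge d^{k+1}=p\wedge dp\wedge d^{k+1}=p\wedge d\,(p\wedge d^k).
$$

If $p\wedge d=1$, induction gives $p\wedge d^k=1$ for all $k\geq1$. This is impossible, since $1\neq p\preceq\Delta\preceq d^k$ for large $k$ by (A3). Hence $p\wedge d$ is a nontrivial element of $A^+$, and some generator $\mathbf r$ satisfies $\mathbf r\preceq p$ and $\mathbf r\preceq d$. In particular $g\mathbf r\preceq\Delta$.

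*The element $g\mathbf r$ is adapted.* Since $\mathbf r\preceq d$, we can write $d=\mathbf s_1\cdots\mathbf s_n$ with $s_j\in S$ and $s_1=r$. By (W1) applied to $\pi(d)$, we have $S=\{s_1,\dots,s_n\}$. So

$$
(g\mathbf r)^{-1}\mathbf c\,(g\mathbf r)=\mathbf s_2\cdots\mathbf s_n\mathbf s_1
$$

is a Coxeter braid.

Write $g\mathbf s_jg^{-1}=(t_j)_c$. Projecting $\mathbf c=gdg^{-1}$ to $W$ gives $c=t_1\cdots t_n$. For $j>1$, move $t_j$ to the second position, conjugating the factors it passes. As $\ell_T(c)=n$, this shows that $t_1t_j\le_T c$. By (1),

$$
(g\mathbf r)\,\mathbf s_j\,(g\mathbf r)^{-1}=(t_1)_c\,(t_j)_c\,(t_1)_c^{-1}=(t_1t_jt_1)_c .
$$

The same equation is trivially true for $j=1$. Hence $g\mathbf r$ is adapted.

*Conclusion.* Start from $g=1$ and repeat this step. The length of $g$ grows by one each time and $g\preceq\Delta$ throughout, so we reach a word $\Delta=\mathbf r_1\cdots\mathbf r_N$ all of whose prefixes are adapted. Each $a_i$ is therefore a dual atom. By (W2), the elements $\pi(a_i)$ list $T$ without repetition. ∎

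**Proof of the Theorem.** Take the word of Lemma 3. Put $g_i=\mathbf r_1\cdots\mathbf r_i$, so that $g_0=1$ and $g_N=\Delta$. For every integer $e$ we have $a_i^{\,e}=g_{i-1}\mathbf r_i^{\,1+e}g_i^{-1}$. Products of these expressions telescope:

$$
a_1^{e_1}a_2^{e_2}\cdots a_N^{e_N}\,\Delta=\mathbf r_1^{\,1+e_1}\,\mathbf r_2^{\,1+e_2}\cdots\mathbf r_N^{\,1+e_N}
\qquad(e_1,\dots,e_N\in\mathbb Z). \tag{3}
$$

Order $T$ by $\pi(a_1)<\dots<\pi(a_N)$. Let $x\le_T c$ and $k=\ell_T(x)$. By Lemma 2 and (2), there are indices $i_1<\dots<i_k$ and $j_1<\dots<j_k$ such that

$$
x_c=a_{i_1}\cdots a_{i_k}=a_{j_k}\cdots a_{j_1}.
$$

Apply (3) twice.

- The braid $x_c\Delta=a_{i_1}\cdots a_{i_k}\Delta$ is $\mathbf r_1\cdots\mathbf r_N$ with the letters in positions $i_1,\dots,i_k$ doubled.
- The braid $x_c^{-1}\Delta=a_{j_1}^{-1}\cdots a_{j_k}^{-1}\Delta$ is $\mathbf r_1\cdots\mathbf r_N$ with the letters in positions $j_1,\dots,j_k$ deleted.

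This proves (a). In particular both braids lie in $A^+$, so Lemma 1 gives (b). ∎

## 4. An example and a remark

**Example.** In type $D_4$, let $s_0$ be the central node and $s_1,s_2,s_3$ the other three. Take $c=s_0s_1s_2s_3$, and write positive words by their indices. One choice of word in Lemma 3 is

$$
\Delta=0123\;0123\;0123 .
$$

Let $x=(s_0s_1s_0)\,s_2$. Then $c=x\,(s_2s_0s_2)\,s_3$, so $x\le_T c$. We have $x_c=a_2a_{11}=a_8a_2$, and hence

$$
x_c\Delta=01123\;0123\;01223,\qquad x_c^{-1}\Delta=023\;012\;0123 .
$$

Explicitly, $x_c=\mathbf s_0\mathbf s_1\mathbf s_0^{-1}\mathbf s_2=\mathbf s_1^{-1}(\mathbf s_0\mathbf s_1\mathbf s_2)$, which is a Mikado braid.

**Remark.** Identity (3) is the braid version of the familiar rule that multiplying a reduced word by one of its inversions deletes a letter. That rule underlies the subword descriptions of noncrossing partitions and clusters in [STW]. Taking every $e_i=-2$ in (3) gives the known factorization $\Delta^2=a_N^2\cdots a_1^2$ of the full twist, which is used in [DW].

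## References

[ABW] C. A. Athanasiadis, T. Brady and C. Watt, *Shellability of noncrossing partition lattices*, Proc. Amer. Math. Soc. 135 (2007), 939–949.

[BG] B. Baumeister and T. Gobet, *Simple dual braids, noncrossing partitions and Mikado braids of type $D_n$*, Bull. Lond. Math. Soc. 49 (2017); arXiv:1703.09599.

[Be] D. Bessis, *The dual braid monoid*, Ann. Sci. École Norm. Sup. 36 (2003), 647–683.

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.

[BS] E. Brieskorn and K. Saito, *Artin-Gruppen und Coxeter-Gruppen*, Invent. Math. 17 (1972), 245–271.

[Ca] R. W. Carter, *Conjugacy classes in the Weyl group*, Compositio Math. 25 (1972), 1–59.

[DW] C. Defant and N. Williams, *Noncrossing combinatorics, the full twist, and decategorification of knot invariants*, arXiv:2608.06225 (2026).

[De] P. Deligne, *Les immeubles des groupes de tresses généralisés*, Invent. Math. 17 (1972), 273–302.

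[DG] F. Digne and T. Gobet, *Dual braid monoids, Mikado braids and positivity in Hecke algebras*, Math. Z. 285 (2017); arXiv:1508.06817.

[Go] T. Gobet, *Dual Garside structures and Coxeter sortable elements*, J. Comb. Algebra 4 (2020); arXiv:1802.05418.

[LQ] A. M. Licata and H. Queffelec, *Braid groups of type ADE, Garside monoids, and the categorified root lattice*, Ann. Sci. École Norm. Sup. 54 (2021); arXiv:1703.06011.

[Sp] D. E. Speyer, *Powers of Coxeter elements in infinite groups are reduced*, Proc. Amer. Math. Soc. 137 (2009); arXiv:0710.3188.

[STW] C. Stump, H. Thomas and N. Williams, *Cataland: Why the Fuss?*, arXiv:1503.00710.
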